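\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cX{{\mathcal X}}
\def\e{{\mathbf e}}
\def\one{{\mathbf 1}}
\def\vb{{\mathbf b}}
\def\vc{{\mathbf c}}
\def\vr{{\mathbf r}}
\def\vs{{\mathbf s}}
\def\vt{{\mathbf t}}
\def\bl{{\bm\lambda}}
\def\GL{\operatorname{GL}}

\begin{document}

\title{Character sums with determinants in the optimal range}
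\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound sums of a non-principal character modulo a prime $p$ over the determinants of $n\times n$ matrices with entries in $[1,N]$. The weight is a product of $n$ arbitrary bounded functions, each independent of one diagonal entry. With $u=\log N/\log\log p$, we save a factor $u^{cu}$, and we show that only the constant $c$ can be improved. In particular, the power saving of Fouvry and Shparlinski for $n=2$ and $N\ge p^{1/8+\varepsilon}$ holds for every $n$ and for $N\ge\exp((\log p)^\varepsilon)$, and this range is optimal. We also treat weights with $n^2$ factors, each independent of just one entry. The proofs rest on an inverse theorem, with polynomial bounds, for arbitrary functions of the determinant. We combine it with the recent zero-free half-plane for Dirichlet $L$-functions, or with the method of Burgess.
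\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the results}

\subsection{The question}
Let $p$ be a large prime and let $\chi$ be a non-principal character modulo $p$. In response to a question of Ganguly, Fouvry and Shparlinski~\cite[Theorem~1.4]{FS} proved that
\begin{equation}\label{eq:FS}
\sum_{1\le a,b,c,d\le N}\alpha_a\beta_b\,\chi(ad-bc)\ll N^{4-\delta},\qquad p^{1/8+\varepsilon}\le N<p^{1/2},
\end{equation}
for bounded weights, with $\delta=\delta(\varepsilon)>0$. They count the solutions of $ad-bc=\Delta$ and apply the Burgess bound~\cite{Bu} to the sum over $\Delta$. Fouvry, Shparlinski and Xi~\cite{FSX} then obtained a power saving, from the same threshold $p^{1/8+\varepsilon}$, for the more general weights
\begin{equation}\label{eq:FSX}
\alpha(a,b,c)\qquad\text{and}\qquad\alpha(a,b)\beta(c,d).
\end{equation}
The passage to larger matrices is proposed in the final section of~\cite{FS}.

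Our knowledge of short character sums has changed since then. By~\cite[Theorem~1.1]{OAI},
\begin{equation}\label{eq:QRH}
\text{no Dirichlet $L$-function has a zero with real part greater than $7/8$;}
\end{equation}
see~\cite{Liu} for an account of this preprint and a slight improvement. If~\eqref{eq:QRH} replaces the Burgess bound, the argument of~\cite{FS} carries~\eqref{eq:FS} down to $N\ge p^\varepsilon$. This still leaves open the true range of $N$, the weights which can be allowed, and the case of higher dimensions.

We fix $n\ge2$ and put
$$
D=n^2,\qquad X=n!\,N^n,\qquad u=\frac{\log N}{\log\log p}.
$$
Let $\cB$ be the set of $n\times n$ matrices $M=(x_{ij})$ with entries in $\{1,\ldots,N\}$, so that $|\det M|\le X$ on $\cB$. For a function $f$ on $\Z$ and a weight $w$, we write
$$
S(f,w)=\sum_{M\in\cB}w(M)f(\det M).
$$
A function is called \emph{$1$-bounded} if its modulus is at most $1$. We say that $w$ is \emph{cylindrical} if
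$$
w=\prod_{1\le i,j\le n}\alpha_{ij},
$$
where $\alpha_{ij}$ is an arbitrary $1$-bounded function of the $n^2-1$ entries other than $x_{ij}$. We say that $w$ is \emph{diagonal} if only the factors $\alpha_{11},\ldots,\alpha_{nn}$ are present. For $n=2$, the diagonal weights are the products
$$
\alpha(a,b,c)\,\beta(b,c,d),
$$
which include all the weights in~\eqref{eq:FS} and~\eqref{eq:FSX}. For any $n$, a product of $1$-bounded functions, each of which ignores some row or some column, is diagonal.

\begin{question}
How small can $N$ be if $S(\chi,w)=o(N^D)$ is to hold for all such weights? How small can it be if we ask for a power saving?
\end{question}

\subsection{Bounds for character sums}
Throughout, the constants $c$, $C$ and those implied by $O$ and $\ll$ may depend on $n$. The implied constants may also depend on $\varepsilon$. The prime $p$ is assumed to be large in terms of $n$.

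\begin{thm}\label{thm:main}
There is $c>0$ such that, for every non-principal character $\chi$ modulo $p$, every $N$ with $\log p\le N\le p$ and every diagonal weight $w$, we have
$$
S(\chi,w)\ll N^Du^{-cu}.
$$
\end{thm}

Since $u^u=N^{\log u/\log\log p}$, we obtain the following extension of~\eqref{eq:FS}.

\begin{cor}\label{cor:main}
There is $c>0$ such that, for $0<\varepsilon<1$, for $\exp((\log p)^\varepsilon)\le N\le p$ and for $\chi$ and $w$ as above, we have $S(\chi,w)\ll N^{D-c\varepsilon}$.
\end{cor}

Theorem~\ref{thm:main} is sharp for every large prime, apart from the value of $c$.

\begin{thm}\label{thm:lower}
There is $C>0$ such that, whenever $(\log p)^2\le N\le p$, some non-principal character $\chi$ modulo $p$ and some diagonal weight $w$ satisfy
$$
|S(\chi,w)|\ge N^Du^{-Cu}.
$$
If $N\le\exp((\log p)^{1/3})$, one can take $w=1$.
\end{thm}

Thus, even without weights, the bound $o(N^D)$ fails when $u\ge2$ stays bounded, and there is no power saving when $\log N=(\log p)^{o(1)}$. This settles both parts of the question for diagonal weights. For linear character sums, the role of $u$ was found by Granville and Soundararajan~\cite{GS}, whose upper bounds assume the Generalised Riemann Hypothesis.

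For cylindrical weights we obtain cancellation in the optimal range, and a power saving as soon as the determinants pass the Burgess threshold.

\begin{thm}\label{thm:cyl}
Let $\varepsilon>0$. There are $\delta>0$ and $u_0$, depending only on $\varepsilon$ and $n$, such that for every non-principal $\chi$ modulo $p$ and every cylindrical weight $w$:
\begin{itemize}
\item[(i)] if $N\ge p^{1/(4n)+\varepsilon}$, then $S(\chi,w)\ll N^Dp^{-\delta}$;
\item[(ii)] if $(\log p)^{u_0}\le N\le p$, then $|S(\chi,w)|\le\varepsilon N^D$.
\end{itemize}
\end{thm}

Part~(i) does not use~\eqref{eq:QRH}. For $n=2$ it gives~\eqref{eq:FS} with the weight
$$
\alpha_1(b,c,d)\,\alpha_2(a,c,d)\,\alpha_3(a,b,d)\,\alpha_4(a,b,c).
$$
We do not obtain a power saving for all cylindrical weights below $p^{1/(4n)}$. The obstacle is described in \S\ref{sec:comments}.

\subsection{Arbitrary functions of the determinant}
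Our upper bounds come from a statement in which characters play no part. Write $\Delta_hf(x)=f(x+h)\overline{f(x)}$. For $f$ supported on $[-X,X]$ and $s\ge2$, the Gowers norm of $f$ is defined by
$$
\|f\|_{U^s}^{2^s}=X^{-s-1}\sum_{x,h_1,\ldots,h_s\in\Z}\Delta_{h_1}\cdots\Delta_{h_s}f(x).
$$

\begin{thm}\label{thm:inv}
There is $C>0$ with the following property. Let $0<\delta\le1/2$ and $N\ge\delta^{-C}$. Let $f$ be a $1$-bounded function on $\Z$, supported on $[-X,X]$, and suppose that $|S(f,w)|\ge\delta N^D$.
\begin{itemize}
\item[(i)] If $w$ is cylindrical, then $\|f\|_{U^s}\ge\delta^C$ for some $s$ with $2\le s\le C$.
\item[(ii)] If $w$ is diagonal, then there is an arithmetic progression $\cP\subseteq[-X,X]$, of common difference at most $\delta^{-C}$, such that
$$
\Bigl|\sum_{x\in\cP}f(x)\Bigr|\ge\delta^CX.
$$
\end{itemize}
\end{thm}

No power of $\log N$ is lost here. This is what allows $u$ to tend to infinity arbitrarily slowly in our other results.

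Since no variable is free of weights, we do not count solutions of $\det M=\Delta$. Instead we use linear maps which preserve the determinant. We show that a weight which correlates with $f\circ\det$ also correlates with its own transform under such a map in general position. This spreads the structure of the weight from the coordinate directions to all directions.

The way in which we merge directions is a form of concatenation. This idea is due to Tao and Ziegler~\cite{TZ}, and it was made quantitative by Peluse and Prendiville~\cite{PP} and by Kravitz, Kuca and Leng~\cite{KKL}. We also borrow from~\cite{PP} the replacement of a weight by a dual function, and the plan of removing differences one at a time. The use of two auxiliary primes is reminiscent of K\'atai's criterion~\cite{Ka}. We do not use any theorem from these four papers.

\section{Conventions and classical tools}

\subsection{Conventions}
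We write $[H]=\{1,\ldots,H\}$ and $\e(\theta)=\exp(2\pi i\theta)$. The distance from $\theta$ to $\Z$ is $\|\theta\|$, the maximum norm of a vector or matrix $x$ is $|x|$, and $\E$ denotes an average. We identify integer $n\times n$ matrices with $\Z^D$, with standard basis $(e_{ij})$. The letters $\ell$ and $\ell'$ denote primes.

\subsection{A family of seminorms}
Let $\cA=(A_1,\ldots,A_m)$ be a list of linear maps $A_j:\Z^{d_j}\to\Z^d$, where $d$ is $1$ or $D$. A vector $v$ is viewed as the map $y\mapsto yv$. The numbers $m$ and $d_j$ are always bounded, and constants may depend on them. For $y=(y_1,\ldots,y_m)$ we put $\cA y=A_1y_1+\cdots+A_my_m$. For a function $\phi$ on $\Z^d$ we define
$$
[\phi]_{\cA,H}(x)=\max_{\beta_1,\ldots,\beta_m}\Bigl|\E_y\,\phi(x+\cA y)\prod_{j=1}^m\beta_j(y)\Bigr|,\qquad
\|\phi\|_{\cA,H}=\sum_{x\in\Z^d}[\phi]_{\cA,H}(x).
$$
Here $y_j$ runs over $[H]^{d_j}$, and $\beta_j$ runs over the $1$-bounded functions, defined for all integral $y$, which are independent of $y_j$. For $m=1$ the factor $\beta_1$ is a constant. On finitely supported functions, $\|\cdot\|_{\cA,H}$ is a seminorm, invariant under translation and complex conjugation.

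\begin{lemma}\label{lem:norm}
Let $\phi$ be $1$-bounded and let $K\ge1$.
\begin{itemize}
\item[(i)] Suppose that $\phi$ is supported on $[-N,N]^d$. Let $\cA'=(A_1B_1,\ldots,A_mB_m)$, where the $B_j$ are integer matrices with $|B_j|\le K$. Then
$$
\|\phi\|_{\cA,H}\le\|\phi\|_{\cA',H'}+O(KH'H^{-1}N^d).
$$
\item[(ii)] Let $\cE$ be the intersection of a union of cosets of $q\Z^d$ in $\Z^d$ with a union of two convex subsets of $[-N,N]^d$. Suppose that the entries of the $A_j$ are multiples of $q$, that $|A_j|\le K$ and that $KH\le N$. Then
$$
\|\phi\one_\cE\|_{\cA,H}=\sum_{x\in\cE}[\phi]_{\cA,H}(x)+O(KHN^{d-1}).
$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $\|\phi\|_{\cA,H}=\sum_x\E_y\phi(x+\cA y)\prod_j\beta_j(x,y)$. Let the coordinates of $y'$ lie in $[H']$. Replacing each $y_j$ by $y_j+B_jy_j'$ alters a proportion $O(KH'/H)$ of the range of $y$, which gives the error term. We average over $y'$. For each fixed $y$, a translation of $x$ bounds the resulting sum by $\|\phi\|_{\cA',H'}$.

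(ii) We have $\one_\cE(x+\cA y)=\one_\cE(x)$ for all $y$ in the average, unless $x$ is within $O(KH)$ of the boundary of one of the convex sets. There are $O(KHN^{d-1})$ such $x$.
\end{proof}

We also recall what $s$ applications of the Cauchy--Schwarz inequality give. If $y_1,\ldots,y_s$ run independently over finite sets, and $\beta_j$ is $1$-bounded and independent of $y_j$, then
\begin{equation}\label{eq:CS}
\Bigl|\E_y\,\psi(y)\prod_{j=1}^s\beta_j(y)\Bigr|^{2^s}\le\E_{y^0,y^1}\prod_{\omega\in\{0,1\}^s}\psi_\omega(y_1^{\omega_1},\ldots,y_s^{\omega_s}),
\end{equation}
where $\psi_\omega$ is $\psi$ or $\overline\psi$ according to the parity of $\omega_1+\cdots+\omega_s$.

\subsection{The Burgess method for Gowers norms}
The argument of Burgess, as presented in~\cite[Section~12.4]{IK}, adapts to Gowers norms.

\begin{lemma}\label{lem:Burgess}
Fix $s\ge2$ and $\varepsilon>0$. There is $\delta>0$ such that $\|\chi\one_{[-X,X]}\|_{U^s}\ll p^{-\delta}$ for every non-principal $\chi$ modulo $p$, provided that $X\ge p^{1/4+\varepsilon}$.
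\end{lemma}

\begin{proof}
We may assume that $\varepsilon<1/4$. Put $f=\chi\one_{[-X,X]}$ and
$$
A=\lfloor p^{1/4}\rfloor,\qquad B=\lfloor p^{\varepsilon/2}\rfloor,\qquad Y=\lfloor p^{1/4+\varepsilon}\rfloor,\qquad\psi=[\chi]_{(1,\ldots,1),B},
$$
where the list has $s$ terms. In the definition of $\|f\|_{U^s}$ we have $|h_j|\le2X$, and only the factor $f(x+h_1+\cdots+h_s)$ involves all the $h_j$. Hence $\|f\|_{U^s}^{2^s}\ll X^{-1}\|f\|_{(1,\ldots,1),4X+1}$.

For $a\in[A]$, multiplicativity gives $[\chi]_{(a,\ldots,a),B}(x)=\psi(x\overline a)$, where $a\overline a\equiv1\bmod p$. By the two parts of Lemma~\ref{lem:norm},
$$
\|f\|_{U^s}^{2^s}\ll X^{-1}\sum_{|x|\le X}\psi(x\overline a)+p^{-\varepsilon/2}.
$$
We average over $a$ and cover $[-X,X]$ by $O(X/Y)$ intervals $I$ of $Y$ integers. It is then enough to bound
$$
V=\frac1{AY}\sum_{z\bmod p}\nu(z)\psi(z),\qquad\nu(z)=\sharp\{(x,a)\in I\times[A]:~x\overline a\equiv z\bmod p\}.
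$$
As $AY\le p$, we have $\sum\nu(z)^2\ll AY\log p$ by~\cite[Section~12.4]{IK}. Fix an integer $r>2/\varepsilon$ and put $k=2^sr$. H\"older's inequality yields
$$
V^k\ll\frac{\log p}{AY}\sum_{z\bmod p}\psi(z)^k.
$$

By~\eqref{eq:CS}, the last sum is at most an average of complete sums of products of $k$ translates of $\chi$ or $\overline\chi$. The shifts form $r$ independent random cubes $(y_1^{\omega_1}+\cdots+y_s^{\omega_s})_\omega$. If some shift occurs only once, the complete sum is $O(p^{1/2})$ by Weil's bound.

Otherwise, at least $r/2$ cubes have a coincidence with themselves or with an earlier cube, or else the same holds in the reverse order. Given the earlier cubes, such a coincidence has probability $O(1/B)$. So this case contributes $O(pB^{-r/2})=O(p^{1/2})$. Therefore $V^k\ll p^{-\varepsilon}\log p$.
\end{proof}

\subsection{Consequences of the zero-free half-plane}
Let $\Psi(x,y)$ count the positive integers up to $x$ which are $y$-friable, that is, free of prime factors greater than $y$. By the theorems of Dickman and of Canfield, Erd\H os and Pomerance~\cite{CEP}, for $x\ge y\ge\max\{2,(\log x)^2\}$ we have
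\begin{equation}\label{eq:Psi}
xv^{-2v}\ll\Psi(x,y)\ll xv^{-v/2},\qquad v=\frac{\log x}{\log y}.
\end{equation}
The next lemma is our only use of~\eqref{eq:QRH}. The comparison with friable integers goes back to~\cite{GS}. Note that $u^u\le N$ for $\log p\le N\le p$.

\begin{lemma}\label{lem:AP}
Let $\log p\le N\le p$ and let $\chi$ be non-principal modulo $p$. For every arithmetic progression $\cP\subseteq[-X,X]$ of common difference less than $p$, we have
$$
\sum_{x\in\cP}\chi(x)\ll Xu^{-u/50}.
$$
\end{lemma}

\begin{proof}
We may assume that $u\ge20$. We separate positive and negative $x$, take out the common factor of the residue and the difference, and detect the residue class by characters. It then suffices to bound $\sum_{m\le Y}\xi(m)$ for $Y\le X$, where $\xi$ is a non-principal character of modulus at most $p^2$.

By~\eqref{eq:QRH} and the partial fraction expansion of the logarithmic derivative,
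$$
\frac{L'}{L}(\sigma+it,\xi)\ll\log(p(|t|+2))\qquad(\sigma\ge8/9).
$$
Perron's formula and partial summation give
$$
\sum_{\ell\le z}\xi(\ell)\ell^{-it}\ll z^{9/10}\log(p(|t|+2))\qquad(z\ge2).
$$
Put $y=(\log p)^{20}$. For $\sigma\ge19/20$ and $|t|\le2X$, another partial summation shows that $\sum_{\ell>y}\xi(\ell)\ell^{-\sigma-it}\ll1$. Hence, in this region,
$$
L(\sigma+it,\xi)\prod_{\ell\le y}\bigl(1-\xi(\ell)\ell^{-\sigma-it}\bigr)\ll1.
$$
By Perron's formula again, for $1\le Z\le X$, the sum of $\xi(m)$ over the $m\le Z$ with no prime factor up to $y$ is $O(Z^{24/25})$. Factoring out the friable part of $m$, we obtain
$$
\sum_{m\le Y}\xi(m)\ll\sum_{\substack{j\le X\\ j\text{ is $y$-friable}}}(X/j)^{24/25}.
$$

The terms with $j\le X^{1/2}$ give $O(X^{49/50})=O(Xu^{-u/25})$. For $X^{1/2}\le J\le X$ we have $\log J/\log y\ge u/20$. So, by~\eqref{eq:Psi}, the terms with $J/2<j\le J$ give
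$$
O\bigl(X(J/X)^{1/25}(u/20)^{-u/40}\bigr).
$$
We conclude by summing over $J=X,X/2,\ldots$
\end{proof}

\subsection{Uniformity of multiplicative functions}
We need a consequence of the structure theorem of Frantzikinakis and Host~\cite{FH}.

\begin{lemma}\label{lem:FH}
For $s\ge2$ and $\eta>0$ there is $\eta'>0$ with the following property. Let $X\ge1/\eta'$, and let $f$ be a $1$-bounded multiplicative function. Suppose that $|\sum_{x\in\cP}f(x)|\le\eta'X$ for every progression $\cP\subseteq[X]$ of common difference at most $1/\eta'$. Then $\|f\one_{[X]}\|_{U^s}\le\eta$.
\end{lemma}

\begin{proof}
Identify $[X]$ with $\Z/X\Z$, and let $\|\cdot\|_*$ be the normalised $U^s$-norm on this group. By~\cite[Appendix~A]{FH}, it is enough to make $\|f\|_*$ small.

Let $\rho>0$. By~\cite[Theorem~1.1]{FH}, there are positive integers $Q$ and $R$, depending only on $s$ and $\rho$, such that for $X$ large in terms of $s$ and $\rho$ we can write $f=f_1+f_2$ with
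$$
|f_1|\le1,\qquad|f_1(x+Q)-f_1(x)|\le R/X\quad(1\le x\le X-Q),\qquad\|f_2\|_*\le\rho.
$$
We have $\|f_1\|_*^{2^s}=\E_xf_1(x)g(x)$, where $g(x)$ is the average of the product of the other $2^s-1$ factors. The Gowers--Cauchy--Schwarz inequality gives $|\E f_2g|\le\rho$. Moreover, $|g|\le1$ and $|g(x+Q)-g(x)|\le2^s(R+2Q)/X$. If $\eta'\le1/Q$, partial summation in each class modulo $Q$ gives $\E fg=O_{s,\rho}(\eta')$. Thus
$$
\|f\|_*\le\rho+\bigl(\rho+O_{s,\rho}(\eta')\bigr)^{1/2^s},
$$
and we choose first $\rho$ and then $\eta'$.
\end{proof}

\subsection{The determinant equation}
Let $\vr$ be the first row of $M$ and let $M^*$ be the matrix formed by the other rows. Then $\det M=\bl\cdot\vr$, where the cofactor vector $\bl=(\lambda_1,\ldots,\lambda_n)$ depends only on $M^*$.

\begin{lemma}\label{lem:few}
Let $1/N\le\rho\le1/2$. For all but $O(\rho N^{D-n})$ matrices $M^*$ with entries in $[N]$, the map $\vr\mapsto\bl\cdot\vr$ takes each value at most $\rho^{-C}$ times on $[N]^n$.
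\end{lemma}

\begin{proof}
It is enough to prove the conclusion for the lower rows $M^*$ of all but $O(\rho N^D)$ matrices $M\in\cB$. The $k$-th leading principal minor of $M$ is an affine function of $x_{kk}$, whose slope is the previous minor. So, after removing $O(\rho N^D)$ matrices, we have $|\det M|\ge(\rho N)^n$ and $|M^{-1}|\ll\rho^{-n}N^{-1}$. For such $M$, the coset $M\GL_n(\Z)$ meets $\cB$ in $O(\rho^{-nD})$ points.

Each coset contains an upper triangular matrix with positive diagonal $d_1,\ldots,d_n$, in which the other entries of row $i$ lie in $[0,d_i)$. The number $g=\gcd(\lambda_1,\ldots,\lambda_n)$ is constant on the coset and equals $d_2\cdots d_n$. The number of cosets with a given $g$ and with $|\det|\le X$ is thus at most
$$
\sum_{d_2\cdots d_n=g}g^{n-2}\sum_{d_1\le X/g}d_1^{n-1}\ll g^{-3/2}N^D.
$$
After removing another $O(\rho N^D)$ matrices, we may therefore assume that $g\le\rho^{-2nD-2}$.

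Now let $v\in\Z^n$ satisfy $|v|\le N$ and $\bl\cdot v=0$. Then $v=\xi M^*$ with $\xi\in\Q^{n-1}$, and $|\xi|=|vM^{-1}|\ll\rho^{-n}$. By Cramer's rule each $\lambda_j\xi$ is integral, and hence so is $g\xi$. There are thus $O((g\rho^{-n})^{n-1})$ such vectors $v$.
\end{proof}

Let $r(m)$ be the number of $M\in\cB$ with $\det M=m$. Much more precise results than the following are known, but we include a short proof of what we need.

\begin{lemma}\label{lem:rm}
There is $c_0>0$ such that $r(m)\ge m^{n-1}/2$ for $1\le m\le c_0N^n$.
\end{lemma}

\begin{proof}
Let $a_n(m)$ be the number of sublattices $\Lambda\subseteq\Z^n$ of index $m$. Its Dirichlet series is $\zeta(z)\zeta(z-1)\cdots\zeta(z-n+1)$, so that
$$
a_n(m)=\sum_{k\mid m}k\,a_{n-1}(k)\ge m^{n-1}.
$$
For a primitive vector $x$ and $g\mid m$, exactly $g^{n-1}a_{n-1}(m/g)$ of these lattices satisfy $\Lambda\cap\Z x=g\Z x$. For any $R>0$, at most $(3R)^n$ non-zero integer vectors have norm at most $R$. Taking $R=m^{1/n}/6$, we see that the number of $\Lambda$ containing such a vector is at most
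$$
\sum_{g\mid m}(3R/g)^ng^{n-1}a_{n-1}(m/g)=2^{-n}a_n(m).
$$

By Minkowski's second theorem, each remaining $\Lambda$ has a basis of size $O(m^{1/n})$. It therefore contains a vector in $[K,2K]^n$ for some $K\asymp m^{1/n}$. Dividing by a positive integer, we get a primitive vector $v$ of $\Lambda$ whose coordinates are all positive and of order $m^{1/n}$. Its coefficients in the above basis are bounded, so $v$ belongs to a basis of size $O(m^{1/n})$. Adding a bounded multiple of $v$ to the other basis vectors makes their coordinates positive. If $c_0$ is small, these vectors, suitably ordered, are the rows of a matrix in $\cB$ of determinant $m$.
\end{proof}

\subsection{A lemma of Vinogradov}

\begin{lemma}\label{lem:Vin}
Let $\eta N\ge2$ and $0<\rho\le\eta/8$. If $\|\alpha x+\beta\|\le\rho$ for at least $\eta N$ values $x\in[N]$, then $\|k\alpha\|\le32\rho/(\eta^2N)$ for some positive integer $k\le2/\eta$.
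\end{lemma}

\begin{proof}
Two solutions differ by some positive $k\le2/\eta$. Then $\xi=\|k\alpha\|\le2\rho$, and we may assume that $\xi>0$. Along a class modulo $k$, the point $\alpha x+\beta$ moves modulo $1$ in steps of length $\xi$. So the class contains at most $(N\xi/k+2)\cdot4\rho/\xi$ solutions. Hence $\eta N\le4\rho N+8k\rho/\xi$, which gives the result.
\end{proof}

\section{From a few directions to all directions}\label{sec:spread}

\subsection{Preliminaries}
In this section and the next, $0<\delta\le1/2$ is given. We write $U\gtrsim V$, or $V\lesssim U$, if $U\ge\delta^CV$ for some constant $C$. The exponents $C$ in a conclusion may depend on those in the hypotheses. We assume that $N\ge\delta^{-C_0}$, where the constant $C_0$ is large compared with all these exponents. Each statement below is used a bounded number of times.

A $1$-bounded function $\phi$ on $\Z^D$, supported on $[-N,N]^D$, is called \emph{structured along} $\cA=(A_1,\ldots,A_m)$ if $|A_j|\lesssim1$ for all $j$ and
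$$
\|\phi\|_{\cA,H}\gtrsim N^D\quad\text{for some $H$ with }N\lesssim H\le N.
$$
We use two simple facts.
\begin{itemize}
\item[(S1)] Let $|v_j|\lesssim1$, and let $\alpha_j$ be $1$-bounded and invariant under translation by $v_j$. If $|\sum_M\phi(M)\prod_j\alpha_j(M)|\gtrsim N^D$, then $\phi$ is structured along $(v_1,\ldots,v_m)$. To see this, write $M=x+\sum y_jv_j$ and average over $y_j\in[N]$.
\item[(S2)] If $\phi$ is structured along $\cA$, then it is structured along $(A_1B_1,\ldots,A_mB_m)$ whenever $|B_j|\lesssim1$. Moreover, one can take $H=\lfloor\delta^CN\rfloor$ for any large enough constant $C$, with a lower bound for the seminorm which does not depend on $C$. This is Lemma~\ref{lem:norm}(i).
\end{itemize}

A function $G$ on $\Z^D$ is called \emph{$k$-pivotal} if, on the set $x_{kk}\ne0$, it depends only on $x_{kk}$ and on the matrix
$$
T_k(M)=(x_{kk}x_{ij}-x_{ik}x_{kj})_{i,j\ne k}.
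$$
Since $\det M=x_{kk}^{2-n}\det T_k(M)$, every function of the determinant is $k$-pivotal for every $k$. The class of $k$-pivotal functions contains all functions of $x_{kk}$. It is closed under products, complex conjugation and translation by $e_{jj}$ for $j\ne k$.

Our aim is the following result, in which $I$ is the identity map of $\Z^D$.

\begin{prop}\label{prop:spread}
Let $G$ be $1$-bounded and $k$-pivotal, and let $\Omega\subseteq[-N,N]^D$ be convex. Suppose that $\phi=G\one_\Omega$ is structured along $(A_1,\ldots,A_m)$, and that the image of each $A_j$ contains a matrix with non-zero $(k,k)$ entry. Then $\phi$ is structured along a list $(qI,\ldots,qI)$ of length $s$, where $1\le q\lesssim1$ and $m\le s\ll1$. If $m=1$, then $s=1$.
\end{prop}

After permuting rows and columns, we may assume that $k=1$.

\subsection{Correlation with a transform in general position}
We write matrices in block form, with $a=x_{11}$:
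$$
M=\begin{pmatrix}a&\vb\\ \vc&E\end{pmatrix},\qquad T_1(M)=aE-\vc\vb.
$$
For distinct primes $\ell,\ell'$, a column $\vs\in\Z^{n-1}$ and a row $\vt\in\Z^{n-1}$, define an invertible linear map $\gamma$ of $\Q^D$ by
\begin{equation}\label{eq:gamma}
\gamma M=\begin{pmatrix}1&0\\ \vs/\ell&(\ell'/\ell)I_{n-1}\end{pmatrix}M\begin{pmatrix}1&\vt/\ell'\\0&(\ell/\ell')I_{n-1}\end{pmatrix}.
\end{equation}
The map $\ell\ell'\gamma$ is integral. For $a\ne0$, the matrix $M'=\gamma M$ is characterised by
\begin{equation}\label{eq:gamma2}
a'=a,\qquad\ell'\vb'=\ell\vb+a\vt,\qquad\ell\vc'=\ell'\vc+a\vs,\qquad T_1(M')=T_1(M).
\end{equation}
Functions on $\Z^D$ are extended by zero to $\Q^D$.

\begin{lemma}\label{lem:key}
Let $G$ be $1$-bounded and $1$-pivotal. Let $w$ be any $1$-bounded function on $\Z^D$, supported on $[-N,N]^D$, with $|\sum_MG(M)w(M)|\gtrsim N^D$. Let $W$ be a proper subspace of $\Q^D$, and let $v_1,\ldots,v_m\in\Z^D$ have non-zero $(1,1)$ entries. Then there are $\kappa>0$ and a map~\eqref{eq:gamma}, with $\ell,\ell',|\vs|,|\vt|\lesssim1$, such that $\gamma v_j\notin W$ for all $j$ and
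\begin{equation}\label{eq:key}
\Biggl|\sum_{\substack{M\in\Z^D,\ |a|>\kappa N\\ \gcd(a,\ell\ell')=1}}w(M)\overline{w(\gamma M)}\Biggr|\gtrsim N^D.
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa=cN^{-D}|\sum Gw|$ with a small constant $c>0$, and put $L=\kappa^{-5D}$. For a prime $\ell\in(L,2L]$, let $\cM_\ell$ be the set of integer matrices with $|M|\le N$, $|a|>\kappa N$ and $\ell\nmid a$. The last two conditions exclude $O(\kappa N^D)$ matrices. Hence
\begin{equation}\label{eq:k1}
\Bigl|\E_\ell\sum_{M\in\cM_\ell}G(M)w(M)\Bigr|\ge\kappa N^D.
\end{equation}

On $\cM_\ell$ we consider the map
$$
\Phi_\ell(M)=\bigl(a,\ \ell\vb\bmod a,\ \ell^{-1}\vc\bmod a,\ T_1(M)\bigr).
$$
Its fibres have $O(\kappa^{2-2n})$ elements. Let $\cX$ be the union of the images of all the $\Phi_\ell$. We have $|T_1(M)|\le2N^2$, and $T_1(M)\equiv-(\ell^{-1}\vc)(\ell\vb)\bmod a$. So the first three components determine the fourth modulo $a$, by a rule which does not involve $\ell$. It follows that
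$$
\sharp\cX\ll N\cdot N^{2(n-1)}\cdot(N/\kappa)^{(n-1)^2}=\kappa^{-(n-1)^2}N^D.
$$
The value $G(M)$ depends only on the first and last components of $\Phi_\ell(M)$. We apply the Cauchy--Schwarz inequality over $\cX$ to~\eqref{eq:k1}. Since $2+(n-1)^2\le D$, we get
$$
\E_{\ell,\ell'}\,\Sigma(\ell,\ell')\gg\kappa^DN^D,\qquad\text{where}\quad
\Sigma(\ell,\ell')=\sum_{\Phi_\ell(M)=\Phi_{\ell'}(M')}w(M)\overline{w(M')}.
$$
There are $\gg L^{1/2}$ primes in $(L,2L]$, so the terms with $\ell=\ell'$ contribute $O(L^{-1/2}\kappa^{-2n}N^D)=O(\kappa^{3D/2}N^D)$. Thus we can fix $\ell\ne\ell'$ with $|\Sigma(\ell,\ell')|\gg\kappa^DN^D$.

By~\eqref{eq:gamma2}, the equality $\Phi_\ell(M)=\Phi_{\ell'}(M')$ means that $M'=\gamma M$ for a unique pair $(\vs,\vt)$, and then $|\vs|,|\vt|\le4L/\kappa$. Therefore $\Sigma(\ell,\ell')$ is the sum, over these pairs, of the sums in~\eqref{eq:key}. Each of the latter is $O(L^{2-2n}N^D)$. Indeed, for given $a$, the integrality of $\gamma M$ fixes $\vb$ modulo $\ell'$ and $\vc$ modulo $\ell$.

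We now discard the pairs with $\gamma v_j\in W$ for some $j$. The entries of $\gamma v_j$ are polynomials in $(\vs,\vt)$. As the $(1,1)$ entry of $v_j$ is not zero, their leading forms are non-zero multiples of the distinct monomials
$$
1,\qquad t_l,\qquad s_i,\qquad s_it_l\qquad(1\le i,l\le n-1).
$$
So these polynomials are linearly independent. A non-zero linear form which vanishes on $W$ thus takes $\gamma v_j$ to a non-zero polynomial of degree at most $2$. This polynomial has $O((L/\kappa)^{2n-3})$ zeros in our range. The discarded pairs therefore contribute $O(L^{-1}\kappa^{-2n}N^D)$, which is negligible. The number of remaining pairs is $\lesssim1$, and one of them satisfies~\eqref{eq:key}.
\end{proof}

\subsection{Increasing the rank}
We denote by $(A\mid K)$ the map $(t,z)\mapsto At+Kz$.

\begin{lemma}\label{lem:step}
Assume the hypotheses of Proposition~\ref{prop:spread} with $k=1$, and suppose that $A_1$ has rank less than $D$. Then $\phi$ is structured along a list
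\begin{equation}\label{eq:newlist}
\bigl((A_1\mid K_1),\ldots,(A_1\mid K_m),A_2,\ldots,A_m\bigr)
\end{equation}
in which each $(A_1\mid K_i)$ has larger rank than $A_1$.
\end{lemma}

\begin{proof}
\emph{Construction of a weight.} Let $H$ be the scale at which $\phi$ is structured along $\cA$, and let the functions $\beta_j(x,y)$ attain $[\phi]_{\cA,H}(x)$. Put
\begin{gather*}
\Theta(x,y)=\E_{y_1}\phi(x+\cA y)\prod_{j\ge2}\beta_j(x,y),\qquad
\Pi(x,y)=\overline{\Theta(x,y)}\prod_{j\ge2}\beta_j(x,y),\\
w(M)=\E_y\,\Pi(M-\cA y,y).
\end{gather*}
These functions are $1$-bounded, and $\Theta$ is independent of $y_1$. For every finitely supported $g$ we therefore have
\begin{equation}\label{eq:dual}
\Bigl|\sum_Mg(M)w(M)\Bigr|=\Bigl|\sum_x\E_y\,g(x+\cA y)\Pi(x,y)\Bigr|\le\|g\|_{\cA,H}.
\end{equation}
By hypothesis $\sum_x\E_y|\Theta(x,y)|\gtrsim N^D$, and only the points with $|x|\lesssim N$ contribute. The Cauchy--Schwarz inequality gives
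$$
\sum_M\phi(M)w(M)=\sum_x\E_y|\Theta(x,y)|^2\gtrsim N^D.
$$

\emph{New directions for $w$.} We apply Lemma~\ref{lem:key} to $w\one_\Omega$. For $W$ we take the span of the image of $A_1$, and we choose $v_j$ in the image of $A_j$. Put $q=\ell\ell'$, $K_j=q\gamma A_j$ and $\cK=(K_1,\ldots,K_m)$. The $K_j$ are integral with $|K_j|\lesssim1$. Since $\gamma v_j\notin W$, the assertion on ranks holds. Let
$$
\cE=\{M\in\Z^D\cap\Omega:~\gamma M\in\Z^D\cap\Omega,\ |a|>\kappa N,\ \gcd(a,q)=1\},\qquad g=(\overline w\circ\gamma)\one_\cE.
$$
By~\eqref{eq:key} and~\eqref{eq:dual}, we have $\|g\|_{\cA,H}\ge3\eta N^D$ with $\eta\gtrsim1$.

Take $H'=\lfloor\delta^CN\rfloor$ with a large constant $C$. The set $\cE$ has the shape required in Lemma~\ref{lem:norm}(ii). The two parts of that lemma, applied with the list $q\cA=(qA_1,\ldots,qA_m)$, give
\begin{equation}\label{eq:wK}
2\eta N^D\le\sum_{x\in\cE}[w\circ\gamma]_{q\cA,H'}(x)=\sum_{x\in\cE}[w]_{\cK,H'}(\gamma x)\le\|w\|_{\cK,H'}.
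\end{equation}

\emph{Return to $\phi$.} The triangle inequality and translation invariance show that
$$
\|w\|_{\cK,H'}\le\E_y\|\overline\Pi(\cdot,y)\|_{\cK,H'}.
$$
Fix a value $y_1^\circ$ of $y_1$ for which the average over $y_2,\ldots,y_m$ is largest, and put $y^\circ=(y_1^\circ,y_2,\ldots,y_m)$. We write out the seminorm and then insert the definition of $\Theta$, which brings in a new average over $y_1$. By~\eqref{eq:wK},
\begin{equation}\label{eq:mixed}
\sum_x\E_y\E_z\,\phi(x+\cA y+\cK z)\prod_{j\ge2}\beta_j^*(x,y,z)\prod_{i=1}^m\zeta_i(x,y_2,\ldots,y_m,z)\ge2\eta N^D.
\end{equation}
Here $z_i$ runs over $[H']^{d_i}$, the function $\zeta_i$ is $1$-bounded and independent of $z_i$, and
$$
\beta_j^*(x,y,z)=\beta_j(x+\cK z,y)\overline{\beta_j(x+\cK z,y^\circ)}
$$
is independent of $y_j$. The important point is that no $\zeta_i$ involves $y_1$.

In~\eqref{eq:mixed} we replace $y_1$ by $y_1+t_1+\cdots+t_m$, and $y_j$ by $y_j+y_j'$ for $j\ge2$. We average over the new variables, all of whose coordinates run over $[H']$. As in Lemma~\ref{lem:norm}(i), the error is $O(N^DH'/H)$, which is at most $\eta N^D$ for large $C$. We then fix the best $y$ and translate $x$ by $\cA y$. The argument of $\phi$ becomes
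$$
x+\sum_{i=1}^m(A_1t_i+K_iz_i)+\sum_{j\ge2}A_jy_j'.
$$
The factor $\zeta_i$ is independent of $(t_i,z_i)$, and the factor $\beta_j^*$ is independent of $y_j'$. So the seminorm of $\phi$ along~\eqref{eq:newlist}, at scale $H'$, is at least $\eta N^D$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:spread}}
We apply Lemma~\ref{lem:step} repeatedly, each time placing first a map of least rank. The hypothesis on the $(1,1)$ entries is preserved. If the current list has length $m'$, its least rank increases after at most $m'$ steps, and each step less than doubles the length. So, after a bounded number of steps, we reach a list of length $s$, with $m\le s\ll1$, in which all maps have rank $D$. A list of length $1$ keeps length $1$.

Choose a non-zero $D\times D$ minor of each final map $A_j$, and let $q$ be the absolute value of their product. Then $q\lesssim1$, and Cramer's rule gives $qI=A_jB_j$ with integer matrices $B_j$ satisfying $|B_j|\lesssim1$. We conclude by~(S2).\qed

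\section{Proof of Theorem~\ref{thm:inv}}

We keep the conventions of \S\ref{sec:spread}, and put $F=f\circ\det$ and $\phi=F\one_\cB$. Each $\alpha_{ij}$ is regarded as a function on $\Z^D$ which is invariant under translation by $e_{ij}$.

\subsection{Cylindrical weights}
By~(S1), $\phi$ is structured along the list of all the $e_{ij}$. Let $P$ be the $n\times n$ matrix with ones on and above the diagonal and zeros below, and put $\tau M=PMP^{\mathsf T}$. This automorphism of $\Z^D$ preserves the determinant, and each $\tau e_{ij}$ has $(1,1)$ entry equal to $1$.

We apply Proposition~\ref{prop:spread} to $\phi\circ\tau^{-1}=F\one_{\tau\cB}$, with $n^2N$ in place of $N$, and transform back. Thus $\phi$ is structured along $s$ copies of $q\tau^{-1}$, where $D\le s\ll1$ and $q\lesssim1$. Let $J:\Z^n\to\Z^D$ be the inclusion of the first row. By~(S2), $\phi$ is structured along $\cA=(qJ,\ldots,qJ)$.

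Take $H=\lfloor\delta^CN\rfloor$ with $C$ large, so that in particular $qH\le N$. Lemma~\ref{lem:norm}(ii) shows that $[F]_{\cA,H}(M)\gtrsim1$ for $\gtrsim N^D$ matrices $M\in\cB$. By Lemma~\ref{lem:few}, for one of these the map $y\mapsto\bl\cdot y$ takes each value $\lesssim1$ times on $[N]^n$. For this $M$ we have
$$
\Bigl|\sum_{y_1,\ldots,y_s\in[H]^n}f\Bigl(\det M+\sum_{j=1}^sq\bl\cdot y_j\Bigr)\prod_{j=1}^s\beta_j(y)\Bigr|\gtrsim X^s.
$$

Split $[H]^n$ into $\lesssim1$ sets on which $y\mapsto\bl\cdot y$ is injective. By the pigeonhole principle, we may restrict each $y_j$ to one of these sets. We then take $t_j=q\bl\cdot y_j\in[-X,X]$ as the new variables. As $s\ge2$, the condition on each $t_j$ can be included in a factor $\beta_i$ with $i\ne j$. We obtain
$$
\Bigl|\sum_{|t_1|,\ldots,|t_s|\le X}f(\det M+t_1+\cdots+t_s)\prod_{j=1}^s\widetilde\beta_j(t)\Bigr|\gtrsim X^s,
$$
where $\widetilde\beta_j$ is $1$-bounded and independent of $t_j$. In the same way, we can view this as a sum over the whole of $(\Z/4sX\Z)^s$. Then~\eqref{eq:CS} bounds the $U^s$-norm of $f$ on $\Z/4sX\Z$ from below. Every cube in this group with vertices in $[-X,X]$ lifts to $\Z$. Hence $\|f\|_{U^s}\gtrsim1$, which proves~(i).

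\subsection{Diagonal weights: removing the differences}
Now let $w=\alpha_{11}\cdots\alpha_{nn}$. For $1\le k\le n$ and $h=(h_{k+1},\ldots,h_n)$, put
$$
\Delta_h=\Delta_{h_{k+1}e_{k+1,k+1}}\cdots\Delta_{h_ne_{nn}},\qquad\phi_h=\Delta_h\phi.
$$
The function $\phi_h$ vanishes unless $|h|<N$. It is the product of the indicator of a box contained in $\cB$ and of $\Delta_hF$, which is $i$-pivotal for every $i\le k$.

\begin{lemma}\label{lem:lowering}
For each $k\in[n]$ there are $\gtrsim N^{n-k}$ vectors $h\in\Z^{n-k}$ such that $\phi_h$ is structured along the single vector $qe_{11}$, for some $q=q(h)\ge1$.
\end{lemma}

\begin{proof}
\emph{The case $k=1$.} Put
$$
S_k=\sum_{h\in\Z^{n-k}}\sum_M\Delta_h(\phi\,\alpha_{11}\cdots\alpha_{kk})(M),
$$
so that $S_n=S(f,w)$. We apply the Cauchy--Schwarz inequality in all variables except $x_{kk}$. This removes $\alpha_{kk}$ and gives $|S_k|^2\ll N^{D-1+n-k}|S_{k-1}|$ for $k\ge2$. Hence $|S_1|\gtrsim N^{D+n-1}$. As $\Delta_h\alpha_{11}$ is invariant under $e_{11}$, the claim follows from~(S1).

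\emph{From $k-1$ to $k$, where $k\ge2$.} For $\gtrsim N^{n-k}$ vectors $h$, there are $\gtrsim N$ integers $t$ such that $\Delta_{te_{kk}}\phi_h$ is structured along a positive multiple of $e_{11}$. Fix such an $h$. By Proposition~\ref{prop:spread}, each of these functions is structured along a single map $qI$. By the pigeonhole principle and~(S2), we may take the same $q$ and $H$ for all $t$, with $qH\le N$. Thus
$$
\sum_{x\in\Z^D}\sum_t\bigl|\E_{y\in[H]^D}\,\Delta_{te_{kk}}\phi_h(x+qy)\bigr|\gtrsim N^{D+1}.
$$
Only $O(N^D)$ points $x$ contribute. So there is a set $\cC=x+q[H]^D$ such that
$$
\sum_{|t|<N}|R(t)|\gtrsim N^{D+1},\qquad\text{where}\quad R(t)=\sum_{M\in\cC}\phi_h(M+te_{kk})\overline{\phi_h(M)}.
$$

Write $M=(z,x_{kk})$, where $z$ lists the other entries. Put
$$
P_z(\theta)=\sum_{x_{kk}}\phi_h(z,x_{kk})\e(\theta x_{kk}),
$$
and define $Q_z(\theta)$ in the same way from $\phi_h\one_\cC$. Then
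$$
\widehat R(\theta):=\sum_tR(t)\e(\theta t)=\sum_zP_z(\theta)\overline{Q_z(\theta)}.
$$
Parseval's identity and the Cauchy--Schwarz inequality give
$$
\int_0^1|\widehat R(\theta)|\,d\theta\le N^D\qquad\text{and}\qquad\int_0^1|\widehat R(\theta)|^2\,d\theta\gtrsim N^{2D+1}.
$$
Hence $|\widehat R(\theta)|\gtrsim N^{D+1}$ for some $\theta$. Since $|Q_z|\le N$, we get $\sum_z|P_z(\theta)|\gtrsim N^D$.

By~(S1), the function $\phi_h(M)\e(\theta x_{kk})$ is structured along $e_{kk}$. It is a $k$-pivotal function restricted to a box. By Proposition~\ref{prop:spread} it is structured along some $q'I$, and hence along $q'e_{11}$ by~(S2). Finally, $\e(\theta x_{kk})$ is invariant under $e_{11}$, so this factor does not affect the last seminorm. Thus $\phi_h$ is structured along $q'e_{11}$.
\end{proof}

\subsection{Concluding the proof}
The case $k=n$ of Lemma~\ref{lem:lowering} says that $\phi$ is structured along some $qe_{11}$. By~(S2) and Lemma~\ref{lem:norm}(ii), there is $H\gtrsim N$ such that
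$$
\bigl|\E_{y\in[H]}f(\bl\cdot\vr+q\lambda_1y)\bigr|\gtrsim1
$$
for $\gtrsim N^D$ matrices $M\in\cB$. By Lemma~\ref{lem:few}, for a proportion $\gtrsim1$ of the $M^*$, the corresponding rows $\vr$ give $\gtrsim X$ distinct values of $\bl\cdot\vr$. With $\widehat f(\theta)=\sum_xf(x)\e(\theta x)$, we therefore have
$$
X\lesssim\E_{M^*}\sum_{x\in\Z}\bigl|\E_yf(x+q\lambda_1y)\bigr|^2=\int_0^1|\widehat f(\theta)|^2\mu(\theta)\,d\theta,
$$
where $\mu(\theta)=\E_{M^*}|\E_y\e(\theta q\lambda_1y)|^2\le1$. Since $\int_0^1|\widehat f|^2\le3X$, there is $\eta\gtrsim1$ such that
\begin{equation}\label{eq:mass}
\int_{\mathfrak M}|\widehat f(\theta)|^2\,d\theta\gtrsim X,\qquad\mathfrak M=\{\theta\in[0,1]:~\mu(\theta)\ge\eta\}.
\end{equation}

Let $\theta\in\mathfrak M$. We claim that for each $j=n-1,\ldots,0$ there is a positive integer $k\lesssim1$ such that
$$
\|k\theta\det Q\|\lesssim N^{j-n}
$$
for a proportion $\gtrsim1$ of the $j\times j$ matrices $Q$ with entries in $[N]$. (For $j=0$ the determinant is $1$.) The cofactor $\lambda_1$ is the determinant of the lower right block of $M$, so the case $j=n-1$ follows by summing the geometric series in $\mu$.

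To pass from $j$ to $j-1$, note that $\det Q$ is an affine function of the first entry of $Q$, whose slope is the complementary minor. For a proportion $\gtrsim1$ of the choices of the other entries, $\gtrsim N$ values of the first entry satisfy the inequality. We apply Lemma~\ref{lem:Vin} to each such choice and keep the most frequent multiplier. This proves the claim.

So each $\theta\in\mathfrak M$ satisfies $\|k\theta\|\lesssim1/X$ for some positive $k\lesssim1$. In particular, $\mathfrak M$ has measure $\lesssim1/X$. By~\eqref{eq:mass}, we have $|\widehat f(\theta)|\gtrsim X$ for some $\theta\in\mathfrak M$. We split this sum into classes modulo the corresponding $k$. Along each class, the total variation of $\e(\theta x)$ on $[-X,X]$ is $\lesssim1$. Partial summation now gives the progression required in~(ii).\qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:cyl}}

Let $f=\chi\one_{[-X,X]}$, and let $C$ be the constant of Theorem~\ref{thm:inv}. Put
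$$
\eta=\min\{1/2,\,N^{-D}|S(\chi,w)|\},
$$
which we may assume to be positive. If $N\le\eta^{-C}$, then $\eta\le N^{-1/C}$, and this is enough in both theorems. So we assume that $N>\eta^{-C}$, and apply Theorem~\ref{thm:inv} with $\eta$ in place of $\delta$.

In the situation of Theorem~\ref{thm:main}, we obtain a progression of common difference at most $\eta^{-C}<N\le p$, on which the sum of $\chi$ has modulus at least $\eta^CX$. Lemma~\ref{lem:AP} gives $\eta^C\ll u^{-u/50}$, as required.

In the situation of Theorem~\ref{thm:cyl}, we obtain $\eta^C\le\|f\|_{U^s}$ with $2\le s\le C$. If $N\ge p^{1/(4n)+\varepsilon}$, then $X\ge p^{1/4+\varepsilon}$, and Lemma~\ref{lem:Burgess} proves~(i). For~(ii), we have $\|f\|_{U^s}\le2\|\chi\one_{[X]}\|_{U^s}$. By Lemmas~\ref{lem:AP} and~\ref{lem:FH}, this tends to zero as $u\to\infty$, uniformly in $p$ and $\chi$.\qed

\section{Proof of Theorem~\ref{thm:lower}}

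If $N>\exp((\log p)^{1/3})$, then $u^u\ge N^{1/4}$, and we only need a sum of modulus $1$. We take for $w$ the indicator of the matrix $(\min\{i,j\})$, which has determinant $1$. This weight is a product of functions of single entries, so it is diagonal.

Now let $N\le\exp((\log p)^{1/3})$ and $w=1$. We use the resonance method, with an Euler product as resonator, as in~\cite{AMMP}. Put $y=(\log p)^{3/4}$. Let $\rho$ be the completely multiplicative function with $\rho(\ell)=1-1/\log p$ for $\ell\le y$ and $\rho(\ell)=0$ otherwise. Set
$$
R(\chi)=\sum_{j\ge1}\rho(j)\chi(j),\qquad\Sigma=\sum_{\chi\bmod p}|R(\chi)|^2\ge p-1.
$$
For every integer $m$, orthogonality gives
$$
\sum_{\chi\bmod p}\chi(m)|R(\chi)|^2=(p-1)\sum_{mj\equiv k\bmod p}\rho(j)\rho(k)\ge0.
$$
For $m\ge1$, keeping only the terms with $m\mid k$ shows that this is at least $\rho(m)\Sigma$. Therefore
$$
\sum_{\chi\bmod p}S(\chi,1)|R(\chi)|^2\ge V\Sigma,\qquad V=\sum_{m\ge1}r(m)\rho(m)\ge r(1)\ge1.
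$$
The principal character contributes at most $N^D(\log p)^{2y}\le p^{1/2}$. So some non-principal $\chi$ satisfies $|S(\chi,1)|\ge V/2$.

Put $x=c_0N^n$, with $c_0$ as in Lemma~\ref{lem:rm}. A $y$-friable integer $m\le x$ has $O((\log p)^{1/3})$ prime factors, counted with multiplicity, so $\rho(m)\ge1/2$. The $j$-th friable integer is at least $j$. Hence Lemma~\ref{lem:rm} and~\eqref{eq:Psi} give
$$
V\ge\frac14\sum_{j\le\Psi(x,y)}j^{n-1}\gg\Psi(x,y)^n\gg N^Dv^{-2nv},\qquad v=\frac{\log x}{\log y}\le2nu.
$$
As $u\ge2$, this proves the theorem with a suitable $C$.\qed

\section{Comments}\label{sec:comments}

Theorems~\ref{thm:lower}, \ref{thm:cyl}(i) and~\ref{thm:inv} are independent of~\eqref{eq:QRH}. In the other results, any fixed number less than $1$ could replace $7/8$. The constant $c$ which our argument gives in Theorem~\ref{thm:main} is very small, and we make no claim about its best value.

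The class of diagonal weights is the largest of its kind for which Theorem~\ref{thm:inv}(ii) holds. Indeed, suppose that $w$ may be any product of $1$-bounded functions of prescribed sets of entries $I_1,\ldots,I_r$. If some monomial of the determinant has its set of variables contained in no $I_j$, then $w$ becomes diagonal after a permutation of the columns. Otherwise $\e(\theta\det M)$ is an allowed weight for every real $\theta$, and the conclusion fails for $f(x)=\e(-\sqrt2x)\one_{[-X,X]}(x)$.

The same example shows what separates Theorem~\ref{thm:cyl} from Corollary~\ref{cor:main}. A power saving for all cylindrical weights at $N=p^\varepsilon$ would include a power saving, uniform in $\theta$, for the mixed sum
$$
\sum_{|m|\le X}r(m)\chi(m)\e(\theta m),
$$
whose length is about $p^{n\varepsilon}$. We do not know how to derive this from~\eqref{eq:QRH}. On the other hand, Theorem~\ref{thm:inv}(i) reduces the remaining problem to one variable: power savings for the Gowers norms of $\chi$ on such short intervals would suffice.

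\begin{thebibliography}{99}

\bibitem{AMMP} C. Aistleitner, K. Mahatab, M. Munsch and A. Peyrot, On large values of $L(\sigma,\chi)$, \emph{Q. J. Math.} \textbf{70} (2019), 831--848.

\bibitem{Bu} D. A. Burgess, The distribution of quadratic residues and non-residues, \emph{Mathematika} \textbf{4} (1957), 106--112.

\bibitem{CEP} E. R. Canfield, P. Erd\H os and C. Pomerance, On a problem of Oppenheim concerning ``factorisatio numerorum'', \emph{J. Number Theory} \textbf{17} (1983), 1--28.

\bibitem{FS} \'E. Fouvry and I. E. Shparlinski, On character sums with determinants, arXiv:2210.15761.

\bibitem{FSX} \'E. Fouvry, I. E. Shparlinski and P. Xi, Estimates for trilinear and quadrilinear character sums, \emph{Rev. Mat. Iberoam.} \textbf{41} (2025), 1925--1956.

\bibitem{FH} N. Frantzikinakis and B. Host, Higher order Fourier analysis of multiplicative functions and applications, \emph{J. Amer. Math. Soc.} \textbf{30} (2017), 67--157.

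\bibitem{GS} A. Granville and K. Soundararajan, Large character sums, \emph{J. Amer. Math. Soc.} \textbf{14} (2001), 365--397.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., Providence, RI, 2004.

\bibitem{Ka} I. K\'atai, A remark on a theorem of H. Daboussi, \emph{Acta Math. Hungar.} \textbf{47} (1986), 223--225.

\bibitem{KKL} N. Kravitz, B. Kuca and J. Leng, Quantitative concatenation for polynomial box norms, arXiv:2407.08636.

\bibitem{Liu} B. Liu, Improved zero-free half-planes for the quasi-Riemann hypothesis, arXiv:2610.12234.

\bibitem{OAI} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$, preprint, 30 September 2026, \url{https://github.com/openai/math}.

\bibitem{PP} S. Peluse and S. Prendiville, Quantitative bounds in the nonlinear Roth theorem, \emph{Invent. Math.} \textbf{238} (2024), 865--903.

\bibitem{TZ} T. Tao and T. Ziegler, Concatenation theorems for anti-Gowers-uniform functions and Host--Kra characteristic factors, \emph{Discrete Anal.} (2016), Paper No.~13.

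\end{thebibliography}

\end{document}
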